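\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\tD}{\tilde\Delta}

\title{Blow-up rates and exact final profiles for the supercritical\\ Keller--Segel system with porous medium diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We describe the finite-time blow-up of radially nonincreasing, finite-mass solutions of
$u_t=\Delta u^m-\nabla\cdot(u\nabla v)$, $-\Delta v=u$ in $\R^n$, $n\ge3$, in the whole supercritical range $1<m<2-2/n$. With $\alpha=2/(2-m)$, every such solution is comparable to $(\|u(t)\|_\infty^{-1}+|x|^\alpha)^{-1}$ near the singularity, and
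$$\lim_{x\to0}|x|^\alpha u(x,T)=L\in(0,\infty).$$
If $n<2+\frac4{2-m}+\frac4{\sqrt{2-m}}$, which includes all $n\le10$, blow-up is of type~I and $u$ is asymptotic to a single backward self-similar solution as $(x,t)\to(0,T)$. This proves the scenario found formally and numerically by Chavanis and Sire and by Yao and Bertozzi. The scenario fails in high dimensions: if $n\ge\frac{2(2m-1)}{(m-1)(2-m)}$, every such blow-up is of type~II and the final profile is asymptotic to the singular steady state. For $m=3/2$ the two results cover all dimensions, and the transition lies between $n=15$ and $n=16$.
\end{abstract}

\section{Introduction}

We consider the degenerate Keller--Segel system
\begin{equation}\label{KS}
u_t=\Delta u^m-\nabla\cdot(u\nabla v),\qquad -\Delta v=u,\qquad x\in\R^n,\ t>0,
\end{equation}
where $v$ is the Newtonian potential of $u$. Throughout the paper,
\begin{equation}\label{range}
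n\ge3,\qquad 1<m<2-\frac2n,\qquad \alpha:=\frac2{2-m}\in(2,n).
\end{equation}
The initial data satisfy
\begin{equation}\label{data}
0\le u_0\in L^\infty(\R^n)\cap L^1(\R^n;(1+|x|^2)\,dx),\qquad u_0\ \text{radial and nonincreasing}.
\end{equation}
The system models chemotactic aggregation with an anti-crowding pressure, and also the overdamped motion of a self-gravitating polytropic gas \cite{ChS}. We refer to \cite{CCY} for a survey.

Problem \eqref{KS}, \eqref{data} has a unique maximal weak solution, which conserves mass and can be continued as long as it is bounded \cite{BRB}. It remains radially nonincreasing \cite[Theorem~4.2]{KY}. In the range \eqref{range}, the existence time $T$ can be finite for arbitrarily small mass, and there are many criteria for this to happen \cite{Su,BRB,BL}.

Much less is known about the singularity itself. The system is invariant under $u\mapsto\lambda^\alpha u(\lambda x,\lambda^\alpha t)$, which suggests the self-similar form
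\begin{equation}\label{ss}
\frac1{T-t}\,U\Big(\frac{|x|}{(T-t)^{1/\alpha}}\Big),\qquad U(y)\sim Ly^{-\alpha}\ \text{ as }y\to\infty.
\end{equation}
This behavior, in which no mass concentrates, was found by formal and numerical methods in \cite{ChS,YB}. For related quasilinear systems in a ball, Fuest proved power-like upper bounds \cite{Fu1}. His bounds come arbitrarily close to the exponent $\alpha$ under the hypothesis that the critical norm $\|u(t)\|_{n/\alpha}$ stays bounded \cite{Fu2}. To our knowledge, neither the blow-up rate nor the final profile has been determined in the range \eqref{range}.

For linear diffusion, on the other hand, there is a detailed theory. For $m=1$, type~I blow-up in dimensions $3\le n\le9$ was proved in \cite{MS}, and convergence in similarity variables in \cite{GMS}. The final profile was studied in \cite{SW,BZ}, and self-similar behavior in the original variables was obtained in \cite{CS}. The closest work to ours is \cite{XZM}, which treats linear diffusion with a power sensitivity in all dimensions $n\geq3$. Our aim is to settle the problem for degenerate diffusion.

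By a \emph{blow-up solution} we mean a weak solution $u\ge0$ of \eqref{KS} on a finite interval $(0,T)$ such that:
\begin{itemize}\itemsep=0pt
\item $u^m\in L^2_{loc}(0,T;H^1_{loc})$, and $u$ is bounded on $\R^n\times(0,\tau)$ for all $\tau<T$, but not for $\tau=T$;
\item $u(\cdot,t)$ is radial and nonincreasing, and its mass is finite and independent of $t$.
\end{itemize}
This includes every solution of \eqref{KS}, \eqref{data} with $T<\infty$. Blow-up is of \emph{type~I} if $(T-t)\|u(t)\|_\infty$ is bounded, and of \emph{type~II} otherwise.

Two steady states enter the results. The singular one is
$$u_*(x)=L_*|x|^{-\alpha},\qquad L_*=\big(m\alpha(n-\alpha)\big)^{\alpha/2}.$$
The regular one, $Q$, is the radial solution of the Lane--Emden equation $-\frac m{m-1}\Delta Q^{m-1}=Q$ with $Q(0)=1$, extended by $0$ beyond its first zero if there is one.

\section{Main results}

\subsection{Space-time behavior and final profile in all dimensions}

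\begin{theo}\label{thA}
Assume \eqref{range} and let $u$ be a blow-up solution. Then $u(x,T):=\lim_{t\to T}u(x,t)$ exists for all $x\ne0$, and the following holds.

\smallskip\noindent
{\rm(i) (Two-sided estimate)} There are $c,C,\eta>0$ such that
\begin{equation}\label{two}
\frac c{\|u(t)\|_\infty^{-1}+|x|^\alpha}\le u(x,t)\le\frac C{\|u(t)\|_\infty^{-1}+|x|^\alpha},\qquad |x|<\eta,\quad T-\eta<t<T.
\end{equation}
{\rm(ii) (Final profile)} The limit $L=\lim_{x\to0}|x|^\alpha u(x,T)$ exists in $(0,\infty)$.

\smallskip\noindent
{\rm(iii) (Alternative)} The limit $\ell=\lim_{t\to T}(T-t)\|u(t)\|_\infty$ exists in $[1,\infty]$.
\begin{itemize}
\item[{\rm(a)}] If $\ell<\infty$, then $L\neq L_*$ and
\begin{equation}\label{macro}
u(x,t)=\frac{1+o(1)}{T-t}\,U\Big(\frac{|x|}{(T-t)^{1/\alpha}}\Big)\qquad\text{as }(x,t)\to(0,T).
\end{equation}
Here $U$ is the smooth, positive, nonincreasing profile of a self-similar solution \eqref{ss}. It satisfies $U(0)=\ell$ and is determined by $n,m,L$.
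\item[{\rm(b)}] If $\ell=\infty$, then $L=L_*$. For every $\eps>0$, we have $u(x,t)=(1+o(1))u_*(x)$ as $(x,t)\to(0,T)$ in the region $|x|^\alpha\ge\eps(T-t)$. Moreover, for some $t_j\to T$ and $a_j=\|u(t_j)\|_\infty$, we have $a_j^{-1}u(a_j^{-1/\alpha}\,\cdot\,,t_j)\to Q$ locally uniformly.
\end{itemize}
\end{theo}

Integrating \eqref{two}, and using the conservation of mass for $|x|\geq\eta$, we obtain the following.

\begin{cor}\label{cor}
As $t\to T$, $u(t)\to u(T)$ in $L^q_{loc}(\R^n)$ for $1\le q<n/\alpha$, so no Dirac mass forms. The critical norm blows up, and $\int u^{n/\alpha}\,dx$ is comparable to $\log\|u(t)\|_\infty$.
\end{cor}

\subsection{Type I in low dimensions and type II in high dimensions}

Set
$$n_1(m)=2+\frac4{2-m}+\frac4{\sqrt{2-m}},\qquad n_2(m)=\frac{2(2m-1)}{(m-1)(2-m)}.$$

\begin{theo}\label{thB}
Assume \eqref{range} and $n<n_1(m)$, which is automatic if $n\le10$. Then every blow-up solution is of type~I, and hence satisfies \eqref{macro}.
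\end{theo}

\begin{theo}\label{thC}
Assume \eqref{range} and $n\ge n_2(m)$. Then every blow-up solution is of type~II. In particular, $u(x,T)\sim L_*|x|^{-\alpha}$ as $x\to0$, whatever the initial data.
\end{theo}

\section{Remarks and discussion}

\begin{rem}[The two thresholds]
Let $p=1/(m-1)$ be the exponent in the Lane--Emden equation. The condition $n<n_1$ says that $p$ is below the Joseph--Lundgren exponent. One checks that
$$n_2-n_1=\frac{(\alpha-2-\sqrt{2\alpha})^2}{\alpha-2}.$$
Hence the thresholds coincide for $m=(1+\sqrt5)/2$, and the type of blow-up is decided in every dimension whenever $[n_1,n_2)$ contains no integer. For example, if $m=3/2$, then blow-up is always of type~I for $5\le n\le15$ and always of type~II for $n\ge16$.
\end{rem}

\begin{rem}[Linear diffusion]
For $u_t=\Delta u-\nabla\cdot(u^q\nabla v)$ with $q\ge1$, Xiong, Zhou and Mu \cite{XZM} proved the counterparts of Theorem~\ref{thB} and of most of Theorem~\ref{thA}, extending \cite{SW,BZ,CS}. The characterization of type~II blow-up by $L=L_*$ goes back to Matano and Merle \cite{MM09} for the semilinear heat equation.

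The case $m>1$ has several new features. Solutions may have a free boundary, and one has to rule out a collapse of the whole support. For $m\ge2n/(n+2)$ there are steady states of finite mass, which defeat the usual intersection argument for type~I blow-up. Finally, Theorem~\ref{thC} is false for $m=1$, where an explicit self-similar solution exists in every dimension $n\ge3$ \cite{BCKSV}. It is closer to the absence of shrinkers for the corotational harmonic map flow in high dimensions \cite{BW}.
\end{rem}

\begin{rem}[What is not covered]
We do not determine which types occur when $n_1\le n<n_2$, nor the type~II rates, nor which profiles $U$ are selected. Radial monotonicity is used in an essential way. The computations in \cite{YB} also show imploding shells, which lie outside our class.
\end{rem}

\section{Ideas of proofs}

We work with the averaged mass $w$, which solves a scalar quasilinear equation, as in \cite{BCKSV,SW,CS}.

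\paragraph{Theorem~\ref{thA}.}
The upper bound comes from the inequality $(w^{m-2})_r\ge\eps r$, a gradient estimate of the kind used in \cite{FM,SW}. At a first contact point the density is automatically positive, so the free boundary never enters the argument.

The limits $\ell$ and $L$ are obtained from the zero number of the derivative of $w$ under scaling. Backward uniqueness then shows that all rescalings at $(0,T)$ have the same limit. For linear diffusion, the use of this zero number to obtain $L$, the backward uniqueness step, and the identification of the type~II limit by an ODE energy appear in \cite{XZM}. The convergence holds up to $t=T$ thanks to scale-invariant derivative bounds away from the origin. This is the mechanism by which \cite{CS}, following \cite{MM09}, pass from similarity variables to the original variables.

For the lower bound in the type~II case, we must exclude a long-lived core surrounded by a near vacuum. As in \cite{XZM}, this reduces to a Liouville theorem. Their proof is by comparison. Here the statement fails for $m\ge2n/(n+2)$, and we prove it for $m<2n/(n+2)$ by means of the free energy.

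\paragraph{Theorem~\ref{thB}.}
A type~II solution is close to a rescaled copy of $Q$ along a sequence of times. We show this by the argument of \cite{CFG}, in the form given for $m=1$ in \cite{CS}, applied to the scaling derivative. If $m<2n/(n+2)$, we then count intersections with $u_*$, as in \cite{MM04,MS}. Otherwise we compare with the whole family of regular steady states, in the spirit of \cite{SGKM}. Their supports are compact in general, and a truncation keeps the equation for the difference uniformly parabolic.

\paragraph{Theorem~\ref{thC}.}
By Theorem~\ref{thA}, it suffices to exclude regular self-similar profiles. We do so with the differential identity \eqref{Did}, whose source term has a sign when $n\ge n_2$.

\smallskip
The preliminaries are in Section~\ref{sprel}. Sections~\ref{sup} and~\ref{sscal} contain the upper estimate and the analysis of the scaling derivative. Theorem~\ref{thB} is proved in Section~\ref{sI}, Theorem~\ref{thA} in Sections~\ref{slow} and~\ref{sconv}, and Theorem~\ref{thC} in Section~\ref{sII}.

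\section{Preliminaries: averaged mass, regularity and zero number}\label{sprel}

From now on $u$ is a blow-up solution, and constants may depend on it. We write $r=|x|$ and
$$M(r,t)=\int_0^ru(s,t)s^{n-1}ds,\qquad w=r^{-n}M,\qquad X=r^\alpha w,\qquad a(t)=u(0,t)=\|u(t)\|_\infty .$$
The same notation, with the same indices, is used for other radial densities. The quantity $X$ is scale invariant. Note that $\alpha(m-1)=\alpha-2$ and
$$\nabla v=-xw,\qquad u=nw+rw_r,\qquad 0\le u\le nw\le a .$$
Let $\tD=\partial_r^2+\frac{n+1}r\partial_r$ be the radial Laplacian in $\R^{n+2}$. Integrating \eqref{KS} over balls gives, where $u>0$,
\begin{equation}\label{w}
w_t=\frac{(u^m)_r}r+uw=mu^{m-1}\tD w+uw .
\end{equation}

We use two regularity facts. Both are interior estimates which hold up to the top of the cylinder.
\begin{itemize}
\item[(R1)] A bounded nonnegative weak solution of the porous medium equation with a bounded drift is locally H\"older continuous, with estimates depending only on $n$, $m$ and these bounds \cite[Theorem~4.1]{KZ}.
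\item[(R2)] Suppose that $c\le u\le C$ and $w\le C$ in a cylinder over a ball or an annulus centered at $0$. Then $u$ and $w$ are smooth there, with corresponding bounds on all derivatives.
\end{itemize}
Fact (R2) follows from (R1) and the classical $L^q$ and Schauder estimates \cite{LSU} for $\varphi=u^m$, which solves
\begin{equation}\label{phi}
\varphi_t=mu^{m-1}\Delta\varphi+rw\varphi_r+mu^{m+1}.
\end{equation}
In the bootstrap, $w$ is controlled through $rw_r=u-nw$ and \eqref{w} on annuli, and through $w=\int_0^1u(sr,t)s^{n-1}ds$ on balls.

Since $u$ is maximal at $r=0$, we have $a'\le a^2$. As $a$ is unbounded, it follows that
\begin{equation}\label{alow}
a(t)\ge(T-t)^{-1}.
\end{equation}

If $w,\hat w$ solve \eqref{w} with positive densities $u,\hat u$, then $V=w-\hat w$ solves
\begin{equation}\label{lin}
V_t=A\,\tD V+B\,(nV+rV_r)+uV,\qquad A=mu^{m-1},\quad B=m\frac{u^{m-1}-\hat u^{m-1}}{u-\hat u}\,\tD\hat w+\hat w .
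\end{equation}
The derivative of a one-parameter family of solutions satisfies \eqref{lin} with $\hat u=u$.

Let $z(V)$ denote the number of sign changes of $V$. A zero is \emph{multiple} if $V=V_r=0$ there. In particular, a zero at $r=0$ is always multiple.

\begin{lem}[\cite{An,CP}, {\cite[Theorem~52.28]{QS}}]\label{zero}
Let $V$ be a smooth radial solution of $V_t=A\tD V+brV_r+cV$ on $[R_0,R]\times[s_1,s_2]$, where $A>0$, $b$, $c$ are smooth radial functions. Assume that $V$ does not vanish on $r=R$, nor on $r=R_0$ if $R_0>0$. Then $z(V(\cdot,t))$ is finite and nonincreasing for $t>s_1$. It drops strictly across every time at which $V(\cdot,t)$ has a multiple zero.
\end{lem}

The results for $R_0=0$ are stated in the references for $A=1$, $b=0$. One reduces to that case by using the variable $\int_0^rA^{-1/2}/\int_0^RA^{-1/2}$, changing time, and multiplying $V$ by a positive factor.

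\begin{lem}[{\cite[Theorem~1]{ESS}}]\label{ESS}
Let $V$ be smooth and bounded on $\{|x|\ge1\}\times[-T_0,0]\subset\R^3\times\R$, with $|V_t-\Delta V|\le C(|V|+|\nabla V|)$. If $V(\cdot,0)=0$, then $V\equiv0$.
\end{lem}

Finally we recall the classical facts on the Lane--Emden equation; see \cite{JL} and \cite[Section~9]{QS}. Set $Q_b(r)=bQ(b^{1/\alpha}r)$. Its mass function is $M_b(r)=b^{1-n/\alpha}M_1(b^{1/\alpha}r)$.
\begin{itemize}
\item[(S1)] If $n\le2\alpha-2$, that is $m\geq 2n/(n+2)$, then $Q$ has finite mass. Its support is compact if $n<2\alpha-2$.
\item[(S2)] If $2\alpha-2<n<n_1$, then $Q>0$ and $Q-u_*$ changes sign infinitely often.
\end{itemize}
In case (S2), $M_1-M_*$ also changes sign infinitely often. Indeed, $\frac m{m-1}(Q^{m-1}-u_*^{m-1})'=-r^{1-n}(M_1-M_*)$.

\section{The upper estimate}\label{sup}

\begin{prop}\label{upper}
We have $u\le nw\le C\,(a(t)^{-1}+r^\alpha)^{-1}$ on $\R^n\times[T/2,T)$. In particular, $X\le C_0$ there.
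\end{prop}

\begin{proof}
Put $\gamma=2-m=2/\alpha$, and
$$h=w^{-\gamma},\qquad P=\frac{h_r}r,\qquad \sigma=-\frac{rw_r}w=n-\frac uw=\frac{r^2P}{\gamma h}.$$
It suffices to prove that $P\ge\eps$ for some $\eps>0$, since this gives $h\ge h(0,t)+\eps r^2/2$.

{\bf Step 1.} {\it Initial time and large $r$.} The function $P$ is continuous on $[0,\infty)\times(0,T)$, and $P=\gamma\sigma X^{-\gamma}$ for $r>0$. Fix $\tau<T$. By Dini's theorem, $M(r,t)$ tends to the total mass as $r\to\infty$, uniformly on $[T/2,\tau]$. Since $u$ is nonincreasing, $r^nu\to0$ uniformly as well. Hence $\sigma\to n$, $X\to0$ and $P\to\infty$, uniformly on $[T/2,\tau]$.

By \eqref{phi}, the function $g=\varphi_r/r\le0$ satisfies, where $u>0$,
$$g_t=mu^{m-1}\tD g+rwg_r+\big[(m-1)u^{-1}\Delta\varphi+2w+rw_r+(m+1)u\big]g .$$
If $g(0,T/2)=0$, the strong maximum principle makes $u(\cdot,T/2)$ constant on its positivity set. This is impossible for a continuous function of finite positive mass. So $u_{rr}(0,T/2)<0$, and therefore $P(\cdot,T/2)>0$ on $[0,\infty)$. Thus $P(\cdot,T/2)>\eps$ for all small $\eps>0$.

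{\bf Step 2.} {\it No contact.} Suppose that $P$ first reaches the value $\eps$ at a point $(r,t)$ with $t>T/2$. Then $h(r,t)>\eps r^2/2$, so that $\sigma<\alpha<n$ at this point. Hence $u>0$ and the solution is smooth nearby. At $(r,t)$ we have
$$P_t\le0,\qquad P_r=0,\qquad P_{rr}\ge0 .$$
Using $u=(n-\sigma)w$ and $w^{m-1}=hw$, we rewrite \eqref{w} as $h_t=hwF$, where
$$F=m(n-\sigma)^{m-1}\big[rP_r+(n+2-(1+\gamma)\sigma)P\big]-\gamma(n-\sigma).$$
We apply the operator $\partial=r^{-1}\partial_r$. At the contact point,
$$\partial(hw)=\Big(1-\frac1\gamma\Big)wP,\qquad \partial\sigma=\frac Ph(\alpha-\sigma).$$
The terms of $\partial F$ containing derivatives of $P$ add up to $m(n-\sigma)^{m-1}P_{rr}$ if $r>0$, and to $n+4$ times this quantity if $r=0$. In both cases they are nonnegative. Put
$$F_\eps(\sigma)=\eps m(n-\sigma)^{m-1}(n+2-(1+\gamma)\sigma)-\gamma(n-\sigma).$$
Since $0\le\sigma\le\alpha$, we obtain
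\begin{align*}
P_t&\ge\eps w\Big[\Big(1-\frac1\gamma\Big)F_\eps(\sigma)+(\alpha-\sigma)F_\eps'(\sigma)\Big]\\
&\ge\eps w\big[(m-1)(n-\sigma)+\gamma(\alpha-\sigma)-C(n,m)\eps\big].
\end{align*}
The last bracket is at least $(m-1)(n-\alpha)-C(n,m)\eps$, which is positive for small $\eps$. This contradicts $P_t\le0$.
\end{proof}

By Proposition~\ref{upper} and (R1), $u$ extends continuously to $(\R^n\setminus\{0\})\times(0,T]$. So do $M$, $w$ and $X$, by dominated convergence. By (R2), the extension is smooth where $u>0$. The next lemma shows that mass cannot leave a ball faster than scaling allows.

\begin{lem}\label{persist}
For $r>0$ and $T/2\le t\le t'\le T$, we have $X(r,t)\le Ce^{C(t'-t)r^{-\alpha}}X(2r,t')$.
\end{lem}

\begin{proof}
Let $\zeta$ be a radially nonincreasing cutoff with $\zeta=1$ on $B_r$, $\zeta=0$ outside $B_{2r}$ and $|\Delta\zeta|\le Cr^{-2}$. Put $I=\int u\zeta\,dx$. Since $\nabla v\cdot\nabla\zeta\ge0$, and $u\le nw(r,\cdot)$ outside $B_r$,
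$$I'\ge\int u^m\Delta\zeta\,dx\ge-Cr^{-2}w(r,\cdot)^{m-1}M(r,\cdot)\ge-Cr^{-\alpha}I .$$
Integrating this inequality gives the result.
\end{proof}

\paragraph{Limit solutions.} Consider a sequence of rescalings $u_j(x,t)=\lambda_j^\alpha u(\lambda_jx,t_j+\lambda_j^\alpha t)$. They all satisfy $X\le C_0$. By (R1), a subsequence converges locally uniformly for $x\ne0$, on the limiting time interval, and so do the $w_j$. The convergence includes $x=0$ wherever the $u_j$ are uniformly bounded. By (R2), it is smooth where the limit is positive, and the limit solves \eqref{w} there. We call such limits \emph{limit solutions}. By a diagonal argument, limits of time translates of a limit solution defined for all $t\in\R$ are again limit solutions.

\section{The scaling derivative}\label{sscal}

The function
$$S=\alpha w+rw_r-\alpha(T-t)w_t$$
is the derivative at $\lambda=1$ of $\lambda^\alpha w(\lambda r,T-\lambda^\alpha(T-t))$. It therefore solves \eqref{lin} where $u>0$. Moreover,
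\begin{equation}\label{Sval}
S(0,t)=-\frac\alpha n\,\frac d{dt}\big[(T-t)a(t)\big],\qquad S(\cdot,T)=r^{1-\alpha}X_r=u-(n-\alpha)w .
\end{equation}
We put $\rho(t)=a(t)^{-1/\alpha}$.

\begin{prop}\label{scal}
There exist $r_1,c_1,\kappa>0$ and $T/2<t_1<t_2<T$ with the following properties.
\begin{itemize}\itemsep=0pt
\item[{\rm(a)}] For $t\in[t_1,T)$, we have $u(\cdot,t)\ge c_1$ on $[0,r_1]$ and $w(r_1,t)\ne w_*(r_1)$.
\item[{\rm(b)}] For $t\in[t_2,T)$, $S(\cdot,t)$ has no multiple zero in $[0,r_1]$.
\item[{\rm(c)}] The function $(T-t)a(t)$ is strictly monotone on $[t_2,T)$. Hence it has a limit $\ell\in[1,\infty]$.
\item[{\rm(d)}] The limit $L=\lim_{r\to0}r^\alpha u(r,T)$ exists in $[0,\infty)$.
\item[{\rm(e)}] For $t$ close to $T$, we have $X(\kappa\rho(t),t)\ge\kappa^\alpha/(2n)$.
\end{itemize}
\end{prop}

\begin{proof}
By Lemma~\ref{persist}, $w(r,T)>0$ for all $r>0$. The function $(u/w)(\cdot,T)$ is continuous and positive for small $r$. It tends to $0$ at infinity, because $u(\cdot,T)$ is nonincreasing with finite mass. So there is an interval on which $0<u<(n-\alpha)w$ at time $T$. On it, $X(\cdot,T)$ is strictly decreasing, and we can choose $r_1$ in it with $w(r_1,T)\ne w_*(r_1)$. By continuity and (R2), there is $t_1$ such that (a) holds and $S(r_1,t)<0$ on $[t_1,T]$.

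By Lemma~\ref{zero}, the zero number of $S(\cdot,t)$ on $[0,r_1]$ equals a constant $N$ for $t$ close to $T$. This gives (b). In particular $S(0,t)\ne0$, and (c) follows from \eqref{Sval} and \eqref{alow}.

Letting $t\to T$, we see that $X_r(\cdot,T)$ changes sign at most $N$ times on $(0,r_1]$. Hence $X(\cdot,T)$ is monotone and bounded near $0$, and it has a limit $X_0\ge0$. For $\mu>1$, monotonicity of $u$ gives, at time $T$,
$$\frac{n(M(\mu r)-M(r))}{(\mu^n-1)r^n}\le u(r)\le\frac{n(M(r)-M(r/\mu))}{(1-\mu^{-n})r^n}.$$
Multiplying by $r^\alpha$ and letting $r\to0$, then $\mu\to1$, we get (d) with $L=(n-\alpha)X_0$.

Finally, $a(t')\le Ca(t)$ for $t_2\le t'\le t<T$. This is clear if $\ell<\infty$, and if $\ell=\infty$ then $a$ is increasing by (c). So for $t$ close to $T$, the function $a(t)^{-1}u(\rho(t)x,t+\tau/a(t))$ is bounded by $C$ for $-1\le\tau\le0$. By (R1), there is $\kappa>0$ such that $u(r,t)\ge a(t)/2$ for $r\le\kappa\rho(t)$. This implies (e).
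\end{proof}

\section{Type I blow-up: Proof of Theorem~\ref{thB}}\label{sI}

\begin{lem}\label{inner}
If $\ell=\infty$, there are $t_j\to T$ such that $a_j^{-1}u(a_j^{-1/\alpha}\,\cdot\,,t_j)\to Q$ locally uniformly, where $a_j=a(t_j)$.
\end{lem}

\begin{proof}
We have $a'>0$ near $T$. There are $t_j\to T$ with $a'(t_j)/a_j^2\to0$, since otherwise $a'\ge ca^2$ near $T$ and $\ell<\infty$. The functions $u_j(r,\tau)=a_j^{-1}u(a_j^{-1/\alpha}r,t_j+\tau/a_j)$ are bounded by $2$ for $|\tau|\le1/2$, because $0<a'\le a^2$. A subsequence converges to a limit solution $u_\infty$ with $u_\infty(0,0)=1$. Let $[0,R)$ be the positivity set of $u_\infty(\cdot,0)$.

Where $u_\infty>0$, the function $V=\partial_\tau w_\infty$ solves \eqref{lin}, and $V(0,0)=0$. Since $a_j(T-t_j)\to\infty$, it is the smooth limit of
$$V_j=\frac{\alpha\,(a_j(T-t_j)-\tau)\,\partial_\tau w_j-\alpha w_j-r\partial_rw_j}{\alpha\,a_j(T-t_j)} .$$
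Each $V_j$ is a rescaled multiple of $S$. By Proposition~\ref{scal}(b), it has no multiple zero on a given bounded set when $j$ is large.

Suppose that $V(R',0)\neq0$ for some $R'<R$. Then there is $\tau_0>0$ such that $V(R',\tau)\ne0$ and $u_\infty(R',\tau)>0$ for $|\tau|\le\tau_0$. By Lemma~\ref{zero} on $[0,R']$, there are $-\tau_0<\tau_-<0<\tau_+<\tau_0$ such that $V(\cdot,\tau_\pm)$ has no multiple zero and $z(V(\cdot,\tau_-))>z(V(\cdot,\tau_+))$. The same inequality holds for $V_j$ with $j$ large. But $V_j$ has no multiple zero and does not vanish on $r=R'$, so its zero number is constant. This is a contradiction.

Hence $V(\cdot,0)=0$ on $[0,R)$. By \eqref{w}, $u_\infty(\cdot,0)$ solves the Lane--Emden equation there. By uniqueness and continuity, $u_\infty(\cdot,0)=Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thB}]
Suppose that $\ell=\infty$, and let $t_j$, $a_j$ be as in Lemma~\ref{inner}.

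{\bf Case 1:} $2\alpha-2<n<n_1$. The function $w-w_*$ solves \eqref{lin} on $(0,r_1]\times[t_1,T)$ and does not vanish on $r=r_1$. On every compact time interval it is negative for small $r$. By Lemma~\ref{zero}, its zero number on $(0,r_1]$ is bounded for $t\ge t_2$. On the other hand, $w_*$ is scale invariant, so Lemma~\ref{inner} and (S2) show that this zero number tends to infinity along $t_j$. This is a contradiction.

{\bf Case 2:} $n\le2\alpha-2$. Fix a smooth function $\chi$ with $0\le\chi(s)\le s$, $\chi(s)=0$ for $s\le c_1/4$, and $\chi(s)=s$ for $s\ge c_1/2$. For $b>0$, let $\hat Q=\chi(Q_b)$, which is smooth, and let $\hat w$ be its averaged mass. On $[0,r_1]\times[t_1,T)$, the function $V=w-\hat w$ satisfies
$$V_t=mu^{m-1}\tD V+\hat B\,(nV+rV_r)+uV,\qquad \hat B=\frac{mu^{m-1}\tD\hat w+u\hat w}{u-\hat Q}.$$
The coefficient $\hat B$ is smooth. Indeed, where $Q_b<c_1$ the denominator is positive. Where $Q_b>c_1/2$, the function $\hat w=w_b$ is a steady state, and $\hat B$ is the coefficient $B$ of \eqref{lin}.

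By (S1), $M_b(\infty)=b^{1-n/\alpha}M_1(\infty)\to0$ as $b\to\infty$. So for large $b$,
$$r_1^nV(r_1,t)\ge c_1r_1^n/n-M_b(\infty)>0,\qquad t\in[t_1,T).$$

We claim that $z(V(\cdot,t_2))\le1$ for large $b$. We have $V(0,t_2)<0$ if $b>a(t_2)$. Let $r\in(0,r_1)$ be a zero of $V(\cdot,t_2)$, and suppose that $u(r,t_2)\le\hat Q(r)$. Then $Q_b(r)\ge c_1$, so that $w_b(r)=\hat w(r)=w(r,t_2)\le a(t_2)/n$. With $y=b^{1/\alpha}r$, this gives
$$w_1(y)\le\frac{a(t_2)}{nb},\qquad \frac{Q(y)}{w_1(y)}\ge\frac{nc_1}{a(t_2)} .$$
The first inequality forces $y\to\infty$ as $b\to\infty$. The second is then impossible, because $Q/w_1\to0$ at infinity by (S1). Thus, for large $b$, we have $(r^nV)_r=r^{n-1}(u-\hat Q)>0$ at every zero, and the claim follows.

By Lemma~\ref{zero}, $z(V(\cdot,t))\le1$ for all $t\ge t_2$. Take $t=t_j$ and $b=a_j/2$, with $j$ large. Then $V(\cdot,t_j)$ is positive at $0$ and at $r_1$, so it is nonnegative on $[0,r_1]$. We rescale this inequality and use Lemma~\ref{inner} together with $|\hat Q-Q_b|\le c_1/2$. In the limit, $M_1\ge M_{1/2}$ on $(0,\infty)$. This contradicts $M_{1/2}(\infty)=2^{n/\alpha-1}M_1(\infty)$.
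\end{proof}

\section{The lower estimate}\label{slow}

\begin{prop}\label{lower}
The lower bound in \eqref{two} holds.
\end{prop}

In the type~II case we have $n\ge n_1>2\alpha-2$ by Theorem~\ref{thB}, and we shall need three lemmas. The first concerns the equation
\begin{equation}\label{prof}
\frac{(U^m)'}y+UW=\epsilon\Big(W+\frac{yW'}\alpha\Big),\qquad W(y)=y^{-n}\int_0^yU(s)s^{n-1}ds .
\end{equation}
By \eqref{w}, it describes steady states for $\epsilon=0$ and self-similar profiles for $\epsilon=1$.

\begin{lem}\label{ode}
Let $n>2\alpha-2$. Let $U\ge0$ be continuous and nonincreasing on $(0,\infty)$, with $y^\alpha U$ bounded. Assume that $U$ is smooth and solves \eqref{prof} where it is positive.
\begin{itemize}\itemsep=0pt
\item[{\rm(i)}] If $\epsilon=0$ and $U\not\equiv0$, then $\liminf_{y\to\infty}y^\alpha U>0$.
\item[{\rm(ii)}] If $\epsilon=1$ and $\inf y^\alpha U>0$, then $U=u_*$.
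\end{itemize}
\end{lem}

\begin{proof}
Dots denote derivatives with respect to $s=\log y$. Put
$$Z=y^\alpha U,\qquad X=y^\alpha W,\qquad \Theta=\tfrac m{m-1}Z^{m-1},\qquad Y=(\alpha-2)\Theta-X .$$
All of these are bounded. Define $G$ by $G(0)=0$ and
$$G'(\Theta)=\big(\tfrac{m-1}m\Theta\big)^{1/(m-1)}-(n-\alpha)(\alpha-2)\Theta .$$
It has a single positive critical point $\Theta_*$, which corresponds to $Z=L_*$. This is a nondegenerate minimum, and $G(\Theta_*)<0$. We have $\dot X=Z-(n-\alpha)X=G'(\Theta)+(n-\alpha)Y$. With $k=n+2-2\alpha>0$, equation \eqref{prof} becomes
$$\dot\Theta=Y+g,\qquad \dot Y=-kY-G'(\Theta)+(\alpha-2)g,\qquad g=\epsilon\,e^{\alpha s}\frac{\dot X}{\alpha Z}.$$
Hence $H=Y^2/2+G(\Theta)$ satisfies
$$\dot H=-kY^2+g\,\big((\alpha-2)Y+G'(\Theta)\big).$$

(i) Let $(-\infty,s_0)$ be the interval on which $U>0$. There $H$ is nonincreasing. By LaSalle's principle, the limit points of $(\Theta,Y)$ as $s\to-\infty$ are equilibria, so $H(-\infty)\le0$. If $H(s_1)=0$ for some $s_1<s_0$, then $Y=0$ and $\Theta=\Theta_*$ on $(-\infty,s_1]$, which contradicts $G(\Theta_*)<0$. So $G(\Theta)\le H\le H(s_1)<0$ on $[s_1,s_0)$, and $\Theta$ is bounded away from $0$ there. It follows that $s_0=\infty$, and (i) holds.

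(ii) Now $\Theta$ stays in a compact subset of $(0,\infty)$. Therefore $\tilde H=H-G(\Theta_*)\ge c\,(Y^2+G'(\Theta)^2)$, and
$$\dot{\tilde H}\le-kY^2+Ce^{\alpha s}\tilde H .$$
Since $\tilde H$ is bounded, $\int_{-\infty}^0Y^2ds<\infty$. As $\dot Y$ and $\ddot Y$ are bounded for $s\le0$, both $Y$ and $\dot Y$ tend to $0$ as $s\to-\infty$. Hence $G'(\Theta)\to0$ and $\tilde H(-\infty)=0$. Gronwall's lemma gives $\tilde H\equiv0$.
\end{proof}

Assume $n>2\alpha-2$, and fix $\beta$ with $\max\{n/m,(n+2)/2\}<\beta<n$. Note that $\beta>\alpha$. We record a pointwise computation, valid for $u$ and for limit solutions. Let $\psi$ be a positive linear combination of the functions $r^{-1}$, $r^{-\alpha}$, $r^{-\beta}$, and suppose that $w(\cdot,t)/\psi$ has a positive local maximum at $r>0$. Then $u\ge(n-\beta)w>0$ at that point, so the solution is smooth nearby. Since $\tD r^{-b}=-b(n-b)r^{-b-2}$, we also have $\tD w\le-cw/r^2$ there. By \eqref{w}, it follows that $w_t\le(-2c_0+nX^{2-m})w^mr^{-2}$ with $c_0=c_0(n,m)>0$. So there is $\delta_0=\delta_0(n,m)>0$ such that
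\begin{equation}\label{touch}
w_t\le-c_0w^mr^{-2}\quad\text{at any such point where }X\le2\delta_0 .
\end{equation}

\begin{lem}[Liouville property]\label{liou}
Let $n>2\alpha-2$. A limit solution defined for all $t\in\R$, with $X\le\delta_0$ for $r\ge1$, vanishes identically.
\end{lem}

\begin{proof}
{\bf Step 1.} {\it Decay.} We claim that
\begin{equation}\label{decay}
w\le\delta_0r^{-\beta},\qquad r\ge1,\quad t\in\R .
\end{equation}
For $\eta,\nu>0$, consider the ratio $w/[(r^{-\beta}+\eta r^{-1})\cosh\nu t]$ on $[1,\infty)\times\R$. It tends to $0$ at infinity. Suppose that its maximum exceeds $\delta_0$. At a maximum point we then have $r>1$ and $\delta_0\eta r^{-1}<w\le\delta_0r^{-\alpha}$. Thus $r^{\alpha-1}<1/\eta$, and $w^{m-1}r^{-2}\ge c_\eta>0$ with $c_\eta$ independent of $\nu$. At that point $w_t\ge-\nu w$, whereas \eqref{touch} gives $w_t\le-c_0c_\eta w$. This is impossible for $\nu<c_0c_\eta$. Letting $\nu\to0$ and then $\eta\to0$, we obtain \eqref{decay}.

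{\bf Step 2.} {\it Local energy inequality for the blow-up solution.} Let $\theta=\frac m{m-1}u^{m-1}$ and $J=-\nabla u^m+u\nabla v$. Then $u_t=-\nabla\cdot J$, and $\partial_t\nabla v=J\in L^2_{loc}$ by radial symmetry. Also $J=0$ a.e.\ on $\{u=0\}$, and $\nabla\theta=\nabla v-J/u$ on $\{u>0\}$.

Let $\Psi_\eps(0)=0$ and $\Psi_\eps'(u)=(\theta-\eps)_+$, and let $\zeta\in C_c^\infty(\R^n)$. Since $u$ is smooth where it is positive,
\begin{align*}
\frac d{dt}\int\Big(\Psi_\eps(u)-\frac{|\nabla v|^2}2\Big)\zeta^2
=&-\int_{\{\theta>\eps\}}\frac{|J|^2}u\zeta^2-\int_{\{\theta\le\eps\}}J\cdot\nabla v\,\zeta^2\\
&+2\int(\theta-\eps)_+\,\zeta J\cdot\nabla\zeta .
\end{align*}
We apply Young's inequality to the last term, integrate in time, and let $\eps\to0$. We also use $|J|=r|w_t|$ and $u\le Cr^{-\alpha}$. With $e=\frac{u^m}{m-1}-\frac12r^2w^2$, the result is
\begin{equation}\label{energy}
\Big[\int e\,\zeta^2\Big]_{t'}^{t''}+c\int_{t'}^{t''}\!\!\int r^{\alpha+2}w_t^2\,\zeta^2\le C\int_{t'}^{t''}\!\!\int u^{2m-1}|\nabla\zeta|^2 .
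\end{equation}
This inequality is scale invariant. We have $|e|\le Cr^{2-2\alpha}$, which is integrable near $0$ because $n>2\alpha-2$. So if $\zeta=1$ near $0$, then \eqref{energy} passes to limit solutions, by dominated convergence and weak lower semicontinuity.

{\bf Step 3.} {\it Conclusion.} For our limit solution, \eqref{decay} and the choice of $\beta$ show that $|e|$ is dominated by a fixed integrable function of $x$. Take $\zeta=\zeta_1(x/R)$, where $\zeta_1=1$ on $B_1$. The right side of \eqref{energy} is $O(R^{n-2-(2m-1)\beta})$, which tends to $0$ as $R\to\infty$. Hence $E(t)=\int e\,dx$ is bounded and
$$E(t'')+c\int_{t'}^{t''}\!\!\int r^{\alpha+2}w_t^2\le E(t'),\qquad t'<t''.$$
In particular, the dissipation is integrable over $t\in\R$. Along some sequences $s_j^\pm\to\pm\infty$, the translates $u(\cdot,\cdot+s_j^\pm)$ therefore converge to time-independent limit solutions. These satisfy \eqref{decay}, so they vanish by Lemma~\ref{ode}(i). Thus $E(s_j^\pm)\to0$, and the total dissipation is zero. So $u$ itself is a steady state, and it vanishes by Lemma~\ref{ode}(i).
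\end{proof}

\begin{lem}[Smallness propagates inward]\label{epsreg}
Let $n>2\alpha-2$ and $0<\delta\le\delta_0$. There is $\delta'>0$ with the following property. If $T/2+R^\alpha\le t<T$ and $X(R,t)\le\delta'$, then $X(r,t)\le\delta$ for all $r\le R/2$.
\end{lem}

\begin{proof}
There is $K\ge1$ for which the following implication holds:
\begin{quote}
if $I=[\tau-K\lambda^\alpha,\tau+K\lambda^\alpha]\subset[T/2,T)$ and $X\le\delta$ on $[\lambda,K\lambda]\times I$, then $X(\cdot,\tau)\le\delta$ on $[\lambda/2,\lambda]$.
\end{quote}
Otherwise, rescaling counterexamples with $K\to\infty$ would give a nonzero limit solution contradicting Lemma~\ref{liou}.

By scaling we may assume $R=1$. Let $\eta=1/(4K)$ and $I_0=[t-1,t]$. By Lemma~\ref{persist}, $X(1/2,\cdot)\le C\delta'$ on $I_0$. Since $M$ is nondecreasing in $r$, we get $X\le C(2\eta)^{\alpha-n}\delta'\le\delta$ on $[\eta,1/2]\times I_0$ if $\delta'$ is small.

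Let $\lambda_k=2^{-k}\eta$, and obtain $I_{k+1}$ from $I_k$ by removing an interval of length $K\lambda_k^\alpha$ at each end. By induction, $X\le\delta$ on $[\lambda_k,1/2]\times I_k$. Since $\sum_kK\lambda_k^\alpha<1/2$, it follows that $X(\cdot,t-1/2)\le\delta$ on $(0,1/2]$.

On the time interval $[t-1/2,t]$, we have $X(1/2,\cdot)\le\delta$, and $X\to0$ uniformly as $r\to0$. By \eqref{touch} with $\psi=r^{-\alpha}$, there can be no first time at which $X$ reaches a value in $(\delta,2\delta)$ on $(0,1/2]$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lower}]
We claim that there are $c,r_2>0$ such that, for $t$ close to $T$,
\begin{equation}\label{Xlow}
X(r,t)\ge c\qquad\text{for }2\kappa\rho(t)\le r\le r_2 .
\end{equation}
If $\ell=\infty$, this follows from Proposition~\ref{scal}(e) and Lemma~\ref{epsreg} with $\delta<\kappa^\alpha/(2n)$. If $\ell<\infty$ and $r_2$ is small, there is $t'\le t$, close to $T$, with $\kappa\rho(t')=r/2$. Then $t-t'\le C/a(t')\le Cr^\alpha$. Lemma~\ref{persist} and Proposition~\ref{scal}(e) give $X(r,t)\ge cX(r/2,t')\ge c$, which proves the claim.

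We pass from $w$ to $u$ by averaging, as in \cite{SW,CS}. Fix $K>1$ with $cK^{n-\alpha}\ge2C_0$. For $2\kappa\rho(t)\le r\le r_2/K$, \eqref{Xlow} gives
$$\frac{(Kr)^n}n\,u(r,t)\ge M(Kr,t)-M(r,t)\ge C_0r^{n-\alpha}.$$
For $r\le2\kappa\rho(t)$, monotonicity then gives $u(r,t)\ge u(2\kappa\rho(t),t)\ge ca(t)$.
\end{proof}

\section{Convergence at the singular point: Proof of Theorem~\ref{thA}}\label{sconv}

Assertion (i) is contained in Propositions~\ref{upper} and~\ref{lower}. The limits $\ell$ and $L$ exist by Proposition~\ref{scal}. Letting $t\to T$ in \eqref{two} shows that $L>0$, which proves (ii). It remains to prove (a) and (b).

{\bf Step 1.} {\it Tangent flows.} Let $u_\lambda(x,t)=\lambda^\alpha u(\lambda x,T+\lambda^\alpha t)$, and set
$$\mathcal G=\{(x,t):\ t\le0,\ |x|^\alpha+|t|/\ell>0\},$$
with the convention $1/\infty=0$. By \eqref{two}, (R1) and (R2), every sequence $\lambda\to0$ has a subsequence along which $u_\lambda$ converges smoothly on compact subsets of $\mathcal G$. The limit $u_\infty$ satisfies
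\begin{equation}\label{tang}
c\le\big(|x|^\alpha+|t|/\ell\big)\,u_\infty\le C\ \text{ in }\mathcal G,\qquad u_\infty(x,0)=L|x|^{-\alpha}.
\end{equation}

{\bf Step 2.} {\it Uniqueness.} Let $u^1,u^2$ be two solutions satisfying \eqref{tang} with the same $L$, and possibly different $c,C,\ell$. We show that $u^1=u^2$. Fix $R,T_0>0$, and work in the region $r\ge R$, $-T_0\le t\le0$. We apply (R2) after rescaling the cylinders $(r/2,2r)\times(t-r^\alpha,t]$ to unit size. This gives
$$|\partial_r^i\partial_t^ku^l|+|\partial_r^i\partial_t^kw^l|\le C_{ik}\,r^{-\alpha-i-k\alpha},\qquad u^l\ge cr^{-\alpha},\qquad l=1,2 .$$
By \eqref{lin}, the bounded function $V=w^1-w^2$ solves $V_t=AV_{rr}+bV_r+dV$, where
$$cr^{2-\alpha}\le A\le Cr^{2-\alpha},\qquad |A_r|+|b|\le Cr^{1-\alpha},\qquad |A_t|/A+|d|\le Cr^{-\alpha}.$$
The variable $\xi=1+\int_R^rA(s,t)^{-1/2}ds$ ranges over $[1,\infty)$. In this variable,
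$$V_t=V_{\xi\xi}+\big[(b-\tfrac12A_r)A^{-1/2}-\xi_t\big]V_\xi+dV .$$
The bracket is bounded, since $|b-\frac12A_r|A^{-1/2}\le Cr^{-\alpha/2}$ and $|\xi_t|\le C\int_R^\infty s^{-1-\alpha/2}ds$. We regard $V$ as a radial function on $\{\xi\ge1\}\subset\R^3$, which only adds a bounded drift. Since $V(\cdot,0)=0$, Lemma~\ref{ESS} gives $V\equiv0$. As $R$ and $T_0$ are arbitrary, $u^1=u^2$.

{\bf Step 3.} {\it Identification.} By Step~2, the whole family $u_\lambda$ converges to $u_\infty$, and $u_\infty$ is determined by $n,m,L$. It is therefore scale invariant:
$$u_\infty(x,t)=|t|^{-1}U(|x|\,|t|^{-1/\alpha}),\qquad t<0 .$$
The profile $U$ solves \eqref{prof} with $\epsilon=1$, and $y^\alpha U(y)=u_\infty(1,-y^{-\alpha})\to L$ as $y\to\infty$.

If $\ell<\infty$, then $U$ is smooth and positive on $[0,\infty)$, with $U(0)=\ell$. Moreover $L\ne L_*$, since otherwise Step~2 would give $u_\infty=u_*$, which is unbounded. If $\ell=\infty$, then $n>2\alpha-2$ by Theorem~\ref{thB}. Lemma~\ref{ode}(ii) and \eqref{tang} give $U=u_*$, so that $L=L_*$.

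{\bf Step 4.} {\it The original variables.} Given $(x,t)$, take $\lambda=(|x|^\alpha+T-t)^{1/\alpha}$. Then
$$\frac{u(x,t)}{u_\infty(x,t-T)}=\frac{u_\lambda}{u_\infty}\Big(\frac x\lambda,\frac{t-T}{\lambda^\alpha}\Big),$$
and the point on the right lies on the compact set $\Sigma=\{|x|^\alpha+|t|=1,\ t\le0\}$. If $\ell<\infty$, then $\Sigma\subset\mathcal G$, and the ratio tends to $1$ as $(x,t)\to(0,T)$. This is \eqref{macro}. If $\ell=\infty$, the same argument applies on $\Sigma\cap\{|x|^\alpha\ge\eps|t|\}$. The last statement of (b) is Lemma~\ref{inner}. \qed

\section{Type II blow-up: Proof of Theorem~\ref{thC}}\label{sII}

Suppose that blow-up is of type~I. By Theorem~\ref{thA}, there is a smooth nonincreasing solution $U$ of \eqref{prof} with $\epsilon=1$, such that $U$ and $W$ are comparable to $(1+y^\alpha)^{-1}$. Dots again denote derivatives in $s=\log y$. Put
$$\sigma=-\frac{\dot W}W=n-\frac UW\ge0,\qquad q=-\frac{\dot U}U\ge0,\qquad \omega=\frac{\alpha-\sigma}{\alpha U},\qquad \Lambda=\frac{y^2W}{mU^{m-1}},$$
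and
$$D=(n-\sigma)\sigma-(n-\alpha)q\le\frac{n^2}4 .$$
Equation \eqref{prof} reads $q=\Lambda(1-\omega)$. Differentiating, we find successively
$$\dot\sigma=(n-\sigma)(q-\sigma)=q(\alpha-\sigma)-D,\qquad \dot\omega=\frac D{\alpha U},\qquad
\dot q=q\big(2-\sigma+(m-1)q\big)-\frac{\Lambda D}{\alpha U}.$$
We insert these into $\dot D=(n-2\sigma)\dot\sigma-(n-\alpha)\dot q$, and substitute $(n-\alpha)q=(n-\sigma)\sigma-D$ once in the term containing $q^2$. Since $\alpha(m-1)=\alpha-2$, we have the factorization
$$(n-2\sigma)(\alpha-\sigma)-(n-\alpha)(2-\sigma)-(m-1)(n-\sigma)\sigma=(\alpha-\sigma)\big(n(m-1)+2-(m+1)\sigma\big).$$
We thus obtain
\begin{equation}\label{Did}
\dot D=q\,(\alpha-\sigma)\big(n(m-1)+2-(m+1)\sigma\big)+\Gamma D,\qquad
\Gamma=\frac{(n-\alpha)\Lambda}{\alpha U}-n+2\sigma+(m-1)q .
\end{equation}
The hypothesis $n\ge n_2$ is equivalent to $n(m-1)+2\ge(m+1)\alpha$. So the first term on the right of \eqref{Did} is nonnegative when $\sigma<\alpha$, and it is positive if in addition $q>0$.

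As $s\to-\infty$, the functions $\sigma,q,\Lambda,D$ tend to $0$, while $\Gamma\to-n$ and $\omega\to1/U(0)$. Let $(-\infty,s_0)$ be the maximal interval on which $\sigma<\alpha$. On this interval, $D(s)\exp(-\int_0^s\Gamma)$ is nondecreasing, and it tends to $0$ at $-\infty$. Hence $D\ge0$ there, so $\omega$ is nondecreasing and $\omega\ge1/U(0)$. If $s_0$ were finite, we would have $\omega(s_0)=0$. Therefore $s_0=\infty$.

Since $U$ is not constant, $q\not\equiv0$, and so $D>0$ for large $s$. Finally, $\Lambda/U$ is comparable to $y^\alpha$ for large $y$, so that $\Gamma\to\infty$. The inequality $\dot D\ge\Gamma D$ then makes $D$ unbounded, which contradicts $D\le n^2/4$.

Blow-up is therefore of type~II, and $L=L_*$ by Theorem~\ref{thA}. \qed

\end{document}
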